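\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\pf}{\noindent{\em Proof.}\ }
\newcommand{\QED}{\hfill$\Box$\medskip}
\newtheorem{main}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{de}[prop]{Definition}

\begin{document}

\begin{center}
{\Large\bf On rationality of abelian orbifolds: an elementary proof}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $V$ be a simple vertex operator superalgebra and $G$ a finite abelian group of automorphisms. We give a formal-calculus proof of the theorem of Dong and Han that $V^G$ is rational exactly when $V$ is $g$-rational for every $g\in G$. The proof uses no intertwining operators, tensor categories or Zhu algebras. It also removes the hypotheses that $V$ is of CFT type and that $V^G$ is $C_2$-cofinite.
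\end{abstract}

\section{Introduction}

This paper returns to the work of Dong and Han \cite{DH}, which compares the rationality of a fixed point subalgebra $V^G$ with the twisted rationality of $V$. Their main theorem is the following statement, under the additional assumptions that $V$ is of CFT type and $V^G$ is $C_2$-cofinite.

\begin{main}\label{t1}
For a simple vertex operator superalgebra $V$ and a finite abelian group $G\le\Aut(V)$, the following are equivalent:

{\rm(a)} $V^G$ is rational;

{\rm(b)} $V$ is $g$-rational for every $g\in G$.
\end{main}

Write $V=\bigoplus_{\chi\in\Irr G}V^\chi$ for the eigenspace decomposition. The implication (a)$\Rightarrow$(b) is an averaging argument. The difficulty lies in the converse, where one has to produce twisted $V$-modules from a $V^G$-module, as predicted in \cite{DVVV}. We do this for every admissible module.

\begin{main}\label{t2}
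Let $V$ and $G$ be as above and let $M$ be an admissible $V^G$-module. There are admissible $g$-twisted $V$-modules $W_g$ such that $W=\bigoplus_{g\in G}W_g$ contains $M$ as a $V^G$-submodule and
$$W=\bigoplus_{\chi\in\Irr G}V^\chi\cdot M .$$
If $M$ is irreducible, then it embeds in an irreducible admissible $g$-twisted $V$-module for some $g\in G$.
\end{main}

In \cite{DH}, following an idea of Miyamoto (see also \cite{Mi}), the twisted modules are cut out of iterated fusion products. This requires projective modules, differential equations with regular singular points, and the associativity theorem of logarithmic tensor product theory \cite{H,HLZ}. The later constructions of Carnahan and Miyamoto \cite[Section 4]{CM} for cyclic groups and of McRae \cite{Mc} for all finite groups rest on the same theory. So do the recent rationality theorems for finite orbifolds in \cite{R,SY}.

We replace that theory by the following observation. Suppose that the characters of $a^1,\dots,a^r\in V$ have trivial product. Although the individual fields $a^i(x_i)$ need not act on $M$, their product does, as a formal series near $x_1=\dots=x_r=1$. Clear its poles, and take any subset $I$ of the fields whose characters again have trivial product. Because the grading of $M$ is bounded below, each matrix coefficient is a finite sum of eigenvectors of $\sum_{i\in I}x_i\partial_i$ with integer eigenvalues. When enough fields are present, $|G|\,x_i\partial_i$ is an integral combination of these operators. The series is therefore a Laurent polynomial in the $x_i^{1/|G|}$, and $W$ can be read off from its coefficients.

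The closest earlier argument is that of Riesen \cite[Sections 3 and 4]{R}. In proving that $C_2$-cofiniteness passes to $V^G$, he also clears poles, obtains a differential equation from each invariant subset of the fields, and adds auxiliary fields that are removed afterwards. His equations concern translations in a $C_2$-type quotient of $V$, whereas ours concern dilations in a $V^G$-module. The other ideas used here are classical: recovering a module from correlation functions as in \cite{Z}, and induction and averaging for group-graded rings (cf.\ \cite{Da}). From the literature we need only the standard forms of the axioms and the uniqueness theorem for local fields.

Section 2 fixes conventions and Section 3 proves Theorem \ref{t2}. Section 4 deduces Theorem \ref{t1}. It ends with a supplement proving (a)$\Rightarrow$(b) for every finite group, which includes the solvable case stated in \cite{DH}.

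\section{Basics}

Throughout, $V=\bigoplus_{n\in\frac12\Z}V_n$ and $G$ are as in Theorem \ref{t1}, $T=|G|$, and $U=V^G=V^1$. Vectors of $V^\chi$ have {\em charge} $\chi$. A vector of $V$ is {\em homogeneous} if it has a weight, a parity and a charge. The symbol $\pm$ denotes the sign given by the parities. For homogeneous $a,b$, let $N(a,b)$ be the least even $N\ge0$ such that $a_nb=0$ for all $n\ge N$. By skew symmetry, $N(a,b)=N(b,a)$.

It is convenient to have a notion of module that includes sums of modules with different twists (compare the $(V,T)$-modules of \cite{Ta}).

\begin{de}\label{def}\rm
A {\em fractional module} is a $\Q$-graded vector space $W$, with grading bounded below, together with a linear map $a\mapsto Y_W(a,x)=\sum_{n\in\frac1T\Z}a_nx^{-n-1}$, where $a_n\in\operatorname{End}W$ has degree $\wt a-n-1$. We require that $Y_W(\one,x)=\mathrm{id}$ and that
\begin{gather}
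H(x,y):=(x-y)^NY_W(a,x)Y_W(b,y)=\pm(x-y)^NY_W(b,y)Y_W(a,x),\label{loc}\\
Y_W(a_{N-1-k}b,y)w=\frac1{k!}\,\partial_x^kH(x,y)w\big|_{x=y}\label{ass}
\end{gather}
for homogeneous $a,b\in V$, $N=N(a,b)$, $k\ge0$ and $w\in W$.
\end{de}

By (\ref{loc}), the exponents of both variables in $H(x,y)w$ are bounded below, so (\ref{ass}) makes sense. Both identities persist when $N$ is increased.

An {\em admissible $g$-twisted module} is a fractional module in which $a_n=0$ whenever $ga=\zeta a$ and $e^{2\pi in}\ne\zeta$. This is a standard reformulation of the definition in \cite{DZ}; see \cite[Section 5]{B}. Indeed, the twisted Jacobi identity implies (\ref{loc}). Given (\ref{loc}), multiplication by $z^N$ reduces that identity to $H(y+z,y)=z^NY_W(Y(a,z)b,y)$, which is (\ref{ass}). The customary normalization of the grading is recovered by splitting a module into cosets of degrees and shifting. The opposite sign convention for twists only exchanges $g$ and $g^{-1}$. If one requires modules to carry a parity, all constructions below respect it.

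The algebra $V$ is {\em $g$-rational} if all admissible $g$-twisted modules are completely reducible, and {\em rational} if this holds for $g=1$. As for any graded module, complete reducibility means that each graded submodule is the image of a projection commuting with the action. All submodules and projections below are graded.

For $A\subset V$ and $X\subset W$, let $A\cdot X$ be the span of all $a_nw$ with $a\in A$ and $w\in X$. The next lemma is well known (cf.\ \cite{DM}).

\begin{lem}\label{basic}
Let $W$ be a fractional module and $\chi,\lambda\in\Irr G$.

{\rm(1)} If $A,B\subset V$ are spanned by homogeneous vectors, then $A\cdot(B\cdot X)=(A\cdot B)\cdot X$.

{\rm(2)} $V^\chi\ne0$ and $V^\chi\cdot V^\lambda=V^{\chi\lambda}$.

{\rm(3)} $V^\chi\cdot W=W$, and $V^\chi\cdot w\ne0$ for $0\neq w\in W$.
\end{lem}

\pf (1) Work modulo an arbitrary subspace of $W$. The series $Y_W(a,x)Y_W(b,y)w$ vanishes if and only if $H(x,y)w$ does, because $x-y$ is invertible in $\C((x))((y))$. The part of $H(x,y)w$ of each total degree is a Laurent polynomial in $x^{1/T},y^{1/T}$, so it vanishes if and only if all its $x$-derivatives vanish at $x=y$. By (\ref{ass}), the vectors $a_mb_nw$ and the vectors $(a_mb)_nw$ therefore have the same span.

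(2) For a nonzero homogeneous $b\in V^\lambda$, the space $V\cdot b$ is a nonzero ideal by (1), so it equals $V$. Comparing charges gives $V^\chi\cdot b=V^{\chi\lambda}$. Hence the charges that occur in $V$ form a subgroup of $\Irr G$. This subgroup is all of $\Irr G$ because $G$ acts faithfully.

(3) By (1) and (2), each $w$ lies in both $V^{\chi}\cdot(V^{\chi^{-1}}\cdot w)$ and $V^{\chi^{-1}}\cdot(V^{\chi}\cdot w)$. \QED

For a tuple $\ba=(a^1,\dots,a^r)$ of homogeneous vectors and variables $x=(x_1,\dots,x_r)$, put
$$\Delta_\ba(x)=\prod_{i<j}(x_i-x_j)^{N(a^i,a^j)},\qquad
Y_\ba(x)=\Delta_\ba(x)Y(a^1,x_1)\cdots Y(a^r,x_r),$$
and $\Psi_\ba(x)=Y_\ba(x)\one$. By locality, permuting the pairs $(a^i,x_i)$ changes $Y_\ba$ only by the sign $\pm$. Any factor can thus be moved next to $\one$, so $\Psi_\ba(x)\in V[[x]]$. Its coefficients of total degree $m$ have weight $h_\ba+m$, where $h_\ba=\sum_i\wt a^i-\deg\Delta_\ba$.

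Let $\bb$ be a second tuple, with variables $y$. Write $\ba\bb$ for the concatenation and
$$Q(x,y)=\prod_{i,j}(x_i-y_j)^{N(a^i,b^j)},$$
so that $\Delta_{\ba\bb}=Q\Delta_\ba\Delta_\bb$. With $z+x=(z+x_1,\dots,z+x_r)$, associativity in $V$ takes the form
\begin{equation}\label{cluster}
\Psi_{\ba\bb}(z+x,y)=Q(z+x,y)\,Y(\Psi_\ba(x),z)\Psi_\bb(y)\quad\text{in }V((z))[[x,y]].
\end{equation}
To verify this, recall that a field which is local with all vertex operators and sends $\one$ to $e^{zL(-1)}v$ equals $Y(v,z)$ \cite[Theorem 4.4]{K}. Expand $Y_\ba(z+x)$ in nonnegative powers of $x$. Its coefficients are fields in $z$. They are local with each $Y(v,t)$, since a power of $\prod_i(z+x_i-t)$ kills the supercommutator. Also $Y_\ba(z+x)\one=e^{zL(-1)}\Psi_\ba(x)$. Hence $Y_\ba(z+x)=Y(\Psi_\ba(x),z)$, and (\ref{cluster}) follows.

\section{Admissible $V^G$-modules}

In this section $M$ is a fixed admissible $U$-module. For homogeneous $u\in U$ and $d\in\frac12\Z$, let $o_d(u)=u_{\wt u-1-d}$ be the mode of degree $d$ on $M$, taken to be zero if the index is not an integer. Extend $o_d$ linearly. Call a tuple {\em neutral} if the product of its charges is trivial. For such a tuple $\Psi_\ba(x)\in U[[x]]$, so we may define
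$$F^d_\ba(x)=o_d\big(\Psi_\ba(x-1)\big)\in(\operatorname{End}M)[[x_1-1,\dots,x_r-1]].$$
This is zero unless $d-h_\ba\in\Z$. For the empty tuple, $F^d=\delta_{d,0}\,\mathrm{id}$.

\begin{lem}\label{factor}
Let $\ba,\bb$ be neutral and $w\in M$. Then
\begin{equation}\label{R}
R(s)=Q(sx,y)\sum_e s^{e-h_\ba}F^e_\ba(x)F^{d-e}_\bb(y)w
\end{equation}
is a Laurent polynomial in $s$ with coefficients in $M[[x-1,y-1]]$, and its expansion at $s=1$ is $F^d_{\ba\bb}(sx,y)w$.
\end{lem}

\pf We may assume that $w$ is homogeneous. For homogeneous $u,v\in U$, the three series
$$\sum_es^{e-\wt u}o_e(u)o_{d-e}(v)w,\qquad
\pm\sum_es^{e-\wt u}o_{d-e}(v)o_e(u)w,\qquad
o_d\big(Y(u,s-1)v\big)w$$
are the expansions at $s=\infty,0,1$ of one element of $M[s^{\pm1},(s-1)^{-1}]$. This is the component of degree $\deg w+d$ of (\ref{loc}) and (\ref{ass}) for $M$, evaluated at $(s,1)$. Extend this statement $\C[s]$-linearly, and apply it to the coefficient of each monomial in $x-1,y-1$ in
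$$Q(sx,y)\,\Psi_\ba\big(s(x-1)\big)\otimes\Psi_\bb(y-1).$$
Since $s^{-L(0)}\Psi_\ba(s(x-1))=s^{-h_\ba}\Psi_\ba(x-1)$, the expansion at $\infty$ is $R(s)$ and the expansion at $0$ is
$$R'(s)=\pm Q(sx,y)\sum_e s^{e-h_\ba}F^{d-e}_\bb(y)F^e_\ba(x)w.$$
By (\ref{cluster}) with $z=s-1$, the expansion at $1$ is $F^d_{\ba\bb}(sx,y)w$, which contains no negative power of $s-1$. So each of our rational functions is a Laurent polynomial, and $R(s)=R'(s)$.

The grading of $M$ is bounded below, so $F_\bb^{d-e}(y)w=0$ for $e\gg0$ and $F^e_\ba(x)w=0$ for $e\ll0$. The powers of $s$ are therefore bounded above in $R(s)$ and below in $R'(s)$. \QED

Taking $\bb$ empty gives
\begin{equation}\label{hom}
F^d_\ba(sx)=s^{d-h_\ba}F^d_\ba(x).
\end{equation}

We regard $M[x^{\pm1/T}]=M[x_1^{\pm1/T},\dots,x_r^{\pm1/T}]$ as a subspace of $M[[x-1]]$ through the binomial expansion of $x_i^\alpha=(1+(x_i-1))^\alpha$. The next lemma is the main step.

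\begin{lem}\label{key}
If $\ba$ is neutral and $w\in M$, then $F^d_\ba(x)w\in M[x^{\pm1/T}]$ for all $d$.
\end{lem}

\pf Let $\bb$ be any tuple with exactly $T$ entries of each charge. It is neutral because $\chi^T=1$ for all $\chi$. Put $F=F^d_{\ba\bb}(x,y)w$. For a set $I$ of the variables, put $E_I=\sum_{t\in I}t\partial_t$.

Suppose that the entries belonging to $I$ form a neutral tuple. Then so do the remaining entries, and after a permutation Lemma \ref{factor} applies to these two tuples. The Laurent polynomial $R(s)$ is killed by a product $\prod_j(s\partial_s-j)$ over finitely many distinct integers $j$. Setting $s=1$ gives $\prod_j(E_I-j)F=0$. The operators $E_I$ commute. Hence $F$ is a finite sum of joint eigenvectors of all the neutral $E_I$, with integer eigenvalues.

Let $a^i$ have charge $\chi$, and let $J$ consist of the $T$ variables of $\bb$ of charge $\chi^{-1}$. The set $J$ is neutral, as is $\{x_i,t\}$ for each $t\in J$, and
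$$T\,x_i\partial_{x_i}=\sum_{t\in J}E_{\{x_i,t\}}-E_J .$$
So on each joint eigenvector, $x_i\partial_{x_i}$ acts by some $\alpha_i\in\frac1T\Z$. Such a vector is $x_1^{\alpha_1}\cdots x_r^{\alpha_r}$ times a series independent of $x$. Therefore $F$ lies in $P=M[[y-1]][x^{\pm1/T}]$.

It remains to remove $\bb$. The Laurent polynomial (\ref{R}) equals $F(sx,y)$, so its coefficients lie in $P$. The leading coefficient of $Q(sx,y)$ in $s$ is a monomial in $x$, so $Q(sx,y)$ is invertible in $\C[x^{\pm1},y]((s^{-1}))$. Dividing (\ref{R}) by it shows that $F^e_\ba(x)F^{d-e}_\bb(y)w\in P$ for every $e$. Take $e=d$ and extract coefficients in $y-1$. We obtain
$$F^d_\ba(x)\,o_0(u)w\in M[x^{\pm1/T}]$$
for every coefficient $u$ of $\Psi_\bb$. Since $\Delta_\bb$ is invertible in $\C((y_1))((y_2))\cdots$, these $u$ have the same span as the coefficients of $Y(b^1,y_1)Y(b^2,y_2)\cdots\one$. As $\bb$ varies they span $U$, by Lemma \ref{basic}(2). So we may take $u=\one$. \QED

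We can now expand these functions at the origin. Let $\A$ be the tensor algebra of $V\otimes\C[t^{\pm1/T}]$. Write $a(n)=a\otimes t^n$ and $a(x)=\sum_na(n)x^{-n-1}$. Give $a(n)$ the charge of $a$ and the degree $\wt a-n-1$. Then $\A=\bigoplus_\chi\A^\chi$, and $\A^1$ is the subalgebra spanned by the neutral words. For a fraction whose denominator is a product of differences $x_i-x_j$ with $i<j$, let $\iota$ expand each $(x_i-x_j)^{-1}$ in nonnegative powers of $x_j$.

\begin{lem}\label{act}
The formula
\begin{equation}\label{action}
a^1(x_1)\cdots a^r(x_r)w=\sum_d\iota\,\frac{F^d_\ba(x)w}{\Delta_\ba(x)}\qquad(\ba\text{ neutral},\ w\in M)
\end{equation}
makes $M$ a graded $\A^1$-module, on which $u(n)=u_n$ for $u\in U$. A neutral word $a^1(n_1)\cdots a^r(n_r)$ acts as zero unless $\sum_in_i\in\Z$.
\end{lem}

\pf The numerators are Laurent polynomials in the $x_i^{1/T}$ by Lemma \ref{key}. The fractions do not change if the exponents in $\Delta_\ba$ are increased, so they are multilinear in $\ba$. By (\ref{hom}), the $d$-th term is homogeneous in $x$ of degree $d-\sum_i\wt a^i$, which is an integer if the term is nonzero. Thus the sum is defined, each word acts with the right degree, and the last assertion holds. For $r=1$, (\ref{hom}) gives $F^d_{(u)}(x)=x^{d-\wt u}o_d(u)$, so $u(n)=u_n$.

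Finally, divide (\ref{R}) by $Q(sx,y)$ as before and use (\ref{hom}). The result is
$$\iota\,\frac{F^d_{\ba\bb}(x,y)w}{Q(x,y)}=\sum_eF^e_\ba(x)F_\bb^{d-e}(y)w.$$
Multiplying by $\iota(\Delta_\ba\Delta_\bb)^{-1}$ and summing over $d$ shows that a product of two neutral words acts as their composite. \QED

In the induced module $\A\otimes_{\A^1}M$, let $K^\chi$ be the space of vectors of charge $\chi$ that are killed by $\A^{\chi^{-1}}$. The sum $K$ of these spaces is a graded submodule, and $K^1=0$. Define
$$W=(\A\otimes_{\A^1}M)/K=\bigoplus_\chi W^\chi,\qquad Y_W(a,x)=a(x).$$
Then $W^1=M$ generates $W$, and no nonzero vector of $W^\chi$ is killed by $\A^{\chi^{-1}}$. An identity of operators on $W$ can therefore be tested by placing it between two words that make the total charge trivial, and applying the result to $M$.

\begin{lem}\label{frac}
$W$ is a fractional module.
\end{lem}

\pf Put $C_\ba=\Psi_\ba/\Delta_\ba$, so that $\iota C_\ba=Y(a^1,x_1)\cdots Y(a^r,x_r)\one$. Let $a,b$ be adjacent entries of $\ba$, with variables $x_i,x_{i+1}$, and let $N=N(a,b)$. The fraction $(x_i-x_{i+1})^NC_\ba$ has no factor $x_i-x_{i+1}$ in its denominator. On such fractions $\iota$ treats $x_i$ and $x_{i+1}$ alike, because they are adjacent. So it does not depend on their order, and it commutes with $D_k=\frac1{k!}\partial_{x_i}^k|_{x_i=x_{i+1}}$. Since $\iota$ is injective, the axioms for $V$ give three rules:
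\begin{itemize}
\item deleting an entry $\one$ does not change $C_\ba$;
\item exchanging $(a,x_i)$ and $(b,x_{i+1})$ multiplies $C_\ba$ by $\pm$;
\item $D_k\big((x_i-x_{i+1})^NC_{(\dots,a,b,\dots)}\big)=C_{(\dots,a_{N-1-k}b,\dots)}$.
\end{itemize}
By linearity, the same rules hold for $o_d(C_\ba(x-1))w=F^d_\ba(x)w/\Delta_\ba(x)$. They remain true when the numerators are read in $M[x^{\pm1/T}]$, since binomial expansion is injective and commutes with $D_k$. Now apply $\iota$, and use (\ref{action}) and the test above. We obtain $Y_W(\one,x)=\mathrm{id}$ and (\ref{loc}). We also obtain (\ref{ass}) on every $\xi\in W^\chi$ for which the exponents in $Y_W(a,x)\xi$ and $Y_W(b,x)\xi$ are bounded below.

It only remains to bound the grading of $W$ from below, since this condition on $\xi$ is then automatic. Suppose that some $W^\chi$ contains nonzero homogeneous vectors $\xi_1,\xi_2,\dots$ with $\deg\xi_j\to-\infty$. Call $v\in V$ {\em small} if there are numbers $p_j\to+\infty$ with $Y_W(v,x)\xi_j\in x^{p_j}W[[x^{1/T}]]$. The small vectors form a subspace. It contains $V^{\chi^{-1}}$, because for $v$ of this charge $v_n\xi_j$ lies in $M$, whose grading is bounded below.

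If $a$ and $b$ are homogeneous and small, then (\ref{loc}) gives
$$H(x,y)\xi_j\in x^{p_j}y^{q_j}W[[x^{1/T},y^{1/T}]]\quad\text{with }p_j,q_j\to+\infty.$$
By (\ref{ass}), every $a_mb$ is then small. Lemma \ref{basic}(2) now shows that $V^{\chi^{-T}}=U$ consists of small vectors. This contradicts $Y_W(\one,x)\xi_j=\xi_j$. \QED

\noindent{\bf Proof of Theorem \ref{t2}.}
Since $M$ generates $W$, Lemma \ref{basic}(1) gives $W^\chi=V^\chi\cdot M$. We must split $W$ into twisted modules. For $\chi\in\Irr G$ and $c\in\frac1T\Z/\Z$, set
$$W(\chi,c)=\{\xi\in W\mid a_n\xi=0\text{ for all }a\in V^\chi\text{ and }n\notin c\}.$$
This is a graded submodule. Indeed, for $\xi$ in this space and $a\in V^\chi$, the part of $Y_W(a,x)Y_W(b,y)\xi$ involving the modes $a_n$ with $n\notin c$ is killed by $(x-y)^N$, by (\ref{loc}), and so it is zero.

For $w\in M$ and $b\in V^{\chi^{-1}}$, Lemma \ref{act} gives $b_nw\in W(\chi,-n+\Z)$. These vectors generate $W$, because $M=V^\chi\cdot(V^{\chi^{-1}}\cdot M)$. Hence $W=\sum_cW(\chi,c)$, and it follows that $a_nW\subset W(\chi,n+\Z)$ for $a\in V^\chi$.

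For a function $\rho:\Irr G\to\frac1T\Z/\Z$, put $W_\rho=\bigcap_\chi W(\chi,\rho(\chi))$. Consider a product $\prod_\chi a^\chi_{n(\chi)}$ with one vector $a^\chi\in V^\chi$ for each $\chi$, and let $\rho(\chi)=n(\chi)+\Z$. This product maps $W$ into $W_\rho$ and kills $W_{\rho'}$ for $\rho'\ne\rho$. By Lemma \ref{basic}(3), the images of all such products span $W$ and their common kernel is zero. Therefore $W=\bigoplus_\rho W_\rho$.

Suppose that $W_\rho\ne0$. By (\ref{ass}), the space $V^{\chi\lambda}=V^\chi\cdot V^\lambda$ acts on $W_\rho$ through modes indexed by $\rho(\chi)+\rho(\lambda)$. It acts nontrivially, so $\rho(\chi\lambda)=\rho(\chi)+\rho(\lambda)$. By duality of finite abelian groups, there is a unique $g\in G$ with $e^{2\pi i\rho(\chi)}=\chi(g)$ for all $\chi$. Then $W_g:=W_\rho$ is an admissible $g$-twisted module.

If $M$ is irreducible, then one homogeneous vector of $M$ generates $W$, so $W$ has an irreducible quotient. This quotient is the image of some $W_g$. The map from $M$ to it is nonzero, and hence injective. \QED

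\section{Equivalence of rationalities}

We treat the two implications of Theorem \ref{t1} in turn. The first is Maschke's argument.

\begin{prop}\label{up}
If $V^G$ is rational, then $V$ is $g$-rational for every $g\in G$.
\end{prop}

\pf Let $X$ be a submodule of an admissible $g$-twisted module $W$. Choose a $U$-linear projection of $W$ onto $X$, and let $\Gamma\subset W\oplus X$ be its graph. Put $\Gamma_\chi=V^\chi\cdot\Gamma$. Then $\Gamma_1=\Gamma$, and $V^\lambda\cdot\Gamma_\chi=\Gamma_{\lambda\chi}$ by Lemma \ref{basic}.

The space $\Gamma_\chi$ projects onto $V^\chi\cdot W=W$. If $(0,w)\in\Gamma_\chi$, then $V^{\chi^{-1}}\cdot(0,w)\subset\Gamma$, so $V^{\chi^{-1}}\cdot w=0$ and $w=0$. Thus $\Gamma_\chi$ is the graph of a map $p_\chi:W\to X$. The diagonal of $X\oplus X$ is a $V$-submodule contained in $\Gamma$, so it lies in $\Gamma_\chi$ by Lemma \ref{basic}(3). Hence $p_\chi$ is the identity on $X$. For $a\in V^\lambda$, the inclusion $a_n\Gamma_\chi\subset\Gamma_{\lambda\chi}$ says that $a_np_\chi=p_{\lambda\chi}a_n$. So $\frac1T\sum_\chi p_\chi$ is a $V$-linear projection onto $X$. \QED

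\begin{prop}\label{down}
If $V$ is $g$-rational for every $g\in G$, then $V^G$ is rational.
\end{prop}

\pf Let $L$ be a submodule of an admissible $U$-module $M$, and let $W$ be as in Theorem \ref{t2}. Each $W_g$ is completely reducible, and so is their sum $W$. Choose a $V$-linear projection $p$ of $W$ onto the submodule $V\cdot L$. Let $\pi:W\to M$ be the projection along $\bigoplus_{\chi\ne1}V^\chi\cdot M$. It is $U$-linear and maps $V\cdot L$ onto $L$. Hence $\pi p|_M$ is a $U$-linear projection onto $L$. \QED

Theorem \ref{t1} is now proved. Dong and Han state Proposition \ref{up} for solvable groups as well \cite[Theorem 4.1]{DH}. Although Theorem \ref{t1} does not need this, we show that the usual arguments of Galois descent and Clifford theory give it for all finite groups.

\begin{prop}
Proposition \ref{up} holds for every finite subgroup $G$ of $\Aut(V)$.
\end{prop}

\pf Definition \ref{def} and Lemma \ref{basic}(1) do not depend on charges or on simplicity, so they remain available. Call a fractional module $Z$ {\em equivariant} if $G$ acts on it, preserving degrees, with $ha_nh^{-1}=(ha)_n$. We claim that $Z^G=0$ implies $Z=0$.

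Let $\widetilde V=V\otimes\operatorname{Fun}(G,\C)$ be the vertex operator superalgebra of functions $G\to V$. Let $D$ be the subalgebra of constant functions and $D'$ the subalgebra of functions $h\mapsto hb$ with $b\in V$. Skew symmetry gives $D\cdot D'=D'\cdot D$, so this space is a subalgebra by Lemma \ref{basic}(1). It is a $D$-submodule and $V$ is simple, so by Schur's lemma it equals $V\otimes B$ for a unital subalgebra $B$ of $\operatorname{Fun}(G,\C)$. Since $D'\subset V\otimes B$, the algebra $B$ separates the points of $G$. Hence $D\cdot D'=\widetilde V$.

Now let $Z^G=0$ and $w\in Z$. Consider the space of $f\in\widetilde V$ with $\sum_hY_Z(f(h),x)hw=0$. It contains $D'$, because $\sum_hh$ vanishes on $Z$. It is stable under $D$, by (\ref{ass}) with a large common $N$. So it is all of $\widetilde V$. Taking $f(h)=\delta_{h,1}\one$ gives $w=0$, which proves the claim.

Given an admissible $g$-twisted module $W$, let $Z$ be the equivariant module of functions $f:G\to W$, with $(a_nf)(h)=(ha)_nf(h)$ and $(kf)(h)=f(hk)$. For a $G$-stable submodule $X$, write $Z^G=X^G\oplus L$ as $V^G$-modules. Averaging over $G$ gives $(V\cdot L)^G=L$. So $X\cap(V\cdot L)$ and $Z/(X+V\cdot L)$ have no nonzero invariants, and both vanish by the claim. Thus $Z$ is a sum of irreducible equivariant modules.

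Each of these is generated over $V$ by one finite $G$-orbit, so it has a maximal $V$-submodule. The $G$-translates of that submodule intersect in zero, so the module embeds in a finite sum of irreducible fractional modules. Therefore $Z$ is completely reducible over $V$, and so is its quotient $W$. \QED

\end{document}
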